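\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
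\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\colim}{colim}

\title[Extensions of $p$-local compact groups]
{Extensions of $p$-local compact groups over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

The $p$-local compact groups of Broto, Levi, and Oliver \cite{BLO07} are
algebraic objects whose classifying spaces behave like the $p$-completed
classifying spaces of compact Lie groups. Finite groups, compact Lie groups,
and the $p$-compact groups of \cite{DW} all give examples, and each of these
three families is closed under extensions. We prove here that $p$-local compact
groups are closed under extensions as well. More generally, we determine when a
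fibration over an arbitrary space, whose fibre is such a classifying space,
gives an extension of this kind.

We need some terminology. Fix a prime $p$, and let $\CC$ be the class of spaces
homotopy equivalent to the classifying space of a $p$-local compact group. (The
definitions are recalled in Section \ref{s:back}.) We say that a space $X$ is
of \emph{compact type} if its Bousfield--Kan completion $X\pc$ lies in $\CC$. A
map $X\to Y$ is a \emph{monomorphism} if $H^*(X;\F_p)$ is a finitely generated
module over $H^*(Y;\F_p)$. For spaces in $\CC$, this means that the map is
injective on Sylow subgroups.

The main theorem of \cite{BLO14} states that a space with a finite regular
covering in $\CC$ is of compact type. It thus solves the extension problem when
the base is the classifying space of a finite group. Gonz\'alez later treated
two other cases. The first is that where fibre and base are both classifying
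spaces of $p$-local \emph{finite} groups \cite[Theorem 8.3]{G15}, a result for
which he gives partial credit to Levi. The second is that where the fibre is
irreducible of rank one and the base is the nerve of a suitable finite
transporter system \cite[Theorem 2]{G13}. Earlier results for $p$-local finite
groups can be found in \cite{BCGLO} and \cite{OV}.

The following theorem puts no restriction on the fibre in $\CC$ or on the base,
and its condition is necessary as well as sufficient.

\begin{Th}\label{ThA}
Let $F\to E\to B$ be a fibration of connected spaces, where $F$ is of compact
type. Let $B'\to B$ be the finite covering which corresponds to the kernel of
the action of $\pi_1(B)$ on $H^*(F;\F_p)$. Then the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $B'$ is of compact type.
\item[\textup{(ii)}] $E$ is of compact type, and $F\to E$ is a monomorphism.
\end{enumerate}
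\end{Th}

When $B=BG$ for a finite group $G$, condition (i) always holds, and we recover
the theorem of \cite{BLO14}. That theorem is one of the ingredients of our
proof. As far as we know, Theorem \ref{ThA} is new even when all Sylow
subgroups are finite.

To prove that (i) implies (ii), we reduce to a simply connected base in $\CC$.
Over such a base, the total space is a central quotient of the product of the
fibre with a central extension of the base, and we show that $\CC$ is closed
under these three operations. For the converse, we recover the base from the
centralizer in $E\pc$ of a large finite $p$-subgroup of the fibre. Since no
finiteness property of $B$ is known in advance, this centralizer has to be
computed in a category of profinite spaces.

For $p$-complete spaces, the result takes the following form.

\begin{Th}\label{ThB}
Let $F\to E\to B$ be a fibration of connected spaces, where $F\in\CC$. Then
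$B\in\CC$ if and only if $E\in\CC$ and $F\to E$ is a monomorphism. In
particular, $\CC$ is closed under extensions.
\end{Th}

\begin{proof}
If $B\in\CC$, apply Proposition \ref{p:ext}. Conversely, assume that $E\in\CC$
and that $F\to E$ is a monomorphism. Then $B$ is of compact type by Theorem
\ref{ThA} and Lemma \ref{l:cover}. Also, $\pi_1(B)$ is a finite $p$-group,
being a quotient of $\pi_1(E)$. So $p$-completion preserves the fibration
\cite[II.5.1]{BK}. Since $F$ and $E$ are $p$-complete, so is $B$.
\end{proof}

We can also identify the bases over which no condition on the fibration is
needed.

\begin{Th}\label{ThC}
The following are equivalent for a connected space $B$.
\begin{enumerate}
\item[\textup{(i)}] Each connected finite covering of $B$ is of compact type.
\item[\textup{(ii)}] Each fibration over $B$ with fibre of compact type has
total space of compact type.
\end{enumerate}
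The class of spaces with these properties is closed under extensions. It
contains $\CC$, all $B$ such that $H_*(\Omega B;\F_p)$ is finite, and the
classifying spaces of linear torsion groups in characteristic different from
$p$.
\end{Th}

\begin{proof}
By Theorem \ref{ThA}, (i) implies (ii). Assume (ii), and let $B'\to B$ be a
connected regular covering with finite group $G$. Set $V=\F_p[G]$ and
$E=B\times_{BG}B(V\rtimes G)$. Then $E$ is of compact type, and $G$ acts
faithfully on $H^1(BV;\F_p)$. The map $BV\to E$ is a monomorphism, since
$BV\to B(V\rtimes G)$ is one. So $B'$ is of compact type by Theorem \ref{ThA}.
Each connected finite covering of $B$ is regularly covered by some such $B'$,
and (i) follows by Lemma \ref{l:cover}.

If $F\to E\to B$ is a fibration of connected spaces, then each connected finite
covering of $E$ fibres over a connected finite covering of $B$, with fibre a
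connected finite covering of $F$. So the class is closed under extensions. The
three families listed satisfy (i) by Corollary \ref{c:cover},
\cite[Theorem B]{BLO14}, and \cite[Theorem 8.10]{BLO07}, respectively.
\end{proof}

The fibration $BS^1\to *\to K(\Z,3)$ shows that the monomorphism condition in
Theorem \ref{ThA} is needed. Nor can $B'$ be replaced by $B$. To see this, take
$p=2$, $G=GL_3(2)$, and $V=\F_2^3$, and let $\Delta$ be the building of $G$.
Then $\Delta$ is a connected graph, and $H_1(\Delta;\F_2)$ is the Steinberg
module, which is simple, projective, and nontrivial. Hence $B=\Delta_{hG}$ is
mod $2$ equivalent to $BG$, and is of compact type. In the fibration
\[ BV\longrightarrow (BV\times\Delta)_{hG}\longrightarrow B, \]
the first map is a monomorphism. But $B'=\Delta$ is not of compact type, since
its completion has infinite fundamental group. So the total space is not of
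compact type, although the fibre and the base are.

Section \ref{s:back} contains the background results which we use. Products are
handled in Section \ref{s:prod}, and central extensions, central quotients, and
coverings in Section \ref{s:cent}. In Section \ref{s:ext} these are combined to
show that $\CC$ is closed under extensions, and Theorem \ref{ThA} is proven in
Section \ref{s:proof}. The results on profinite spaces are collected in an
appendix.

\textbf{Notation: } Cohomology has coefficients in $\F_p$ unless stated
otherwise. Fibres, pullbacks, and limits of spaces are taken in the homotopical
sense. We write $X^K=\Map(K,X)$, and let $X^K_f$ and $X^K_0$ be the components
of $f$ and of the constant maps. The identity component of the space of self
equivalences of $X$ is $\Aut_1(X)$. For an abelian group $A$, we set
$B^2A=K(A,2)\pc$. Conjugation by $g$ is denoted $c_g$.

\section{Background on $p$-local compact groups and their classifying spaces}
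\label{s:back}

A \emph{discrete $p$-toral group} is a group $P$ with a normal subgroup
$P_0\cong(\Z/p^\infty)^r$ of finite $p$-power index. These groups are closed
under subgroups, quotients, and extensions. Each of them is an increasing union
of finite subgroups, and has finitely many conjugacy classes of subgroups of
any given finite order \cite[\S1]{BLO07}.

A \emph{fusion system} $\calf$ over such a group $S$ is a category whose
objects are the subgroups of $S$ and whose morphisms are injective
homomorphisms. It is required to contain all conjugations by elements of $S$,
and each morphism must be an isomorphism in $\calf$ followed by an inclusion.
We use the description of saturation in \cite[Corollary 1.8]{BLO14}.

\begin{Defi}
Let $\calf$ be a fusion system over $S$, and let $P\le S$.
\begin{enumerate}
\item $P$ is \emph{fully automized} if $\Aut_S(P)$ has finite index prime to
$p$ in $\Aut_\calf(P)$. It is \emph{receptive} if each
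$\varphi\in\Iso_\calf(Q,P)$ extends in $\calf$ to the group
\[ N_\varphi=\{g\in N_S(Q)\mid \varphi c_g\varphi^{-1}\in\Aut_S(P)\}. \]
\item $\calf$ is \emph{saturated} if each subgroup is $\calf$-conjugate to one
which is fully automized and receptive, and the following axiom holds.

\textup{(III)} A homomorphism from an increasing union $\bigcup_iP_i$ to $S$
lies in $\calf$ if its restriction to each $P_i$ does.
\item $P$ is \emph{centric} if $C_S(Q)\le Q$ for each $Q$ which is
$\calf$-conjugate to $P$. It is \emph{radical} if $\Aut_\calf(P)/\Inn(P)$ has
no nontrivial normal $p$-subgroup.
\item A subgroup $A\le Z(S)$ is \emph{central} in $\calf$ if each
$\varphi\in\Hom_\calf(P,S)$ extends in $\calf$ to a morphism on $PA$ which is
the identity on $A$. The largest central subgroup is denoted $Z(\calf)$.
\end{enumerate}
\end{Defi}

In a saturated fusion system, a subgroup is receptive exactly when it is
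\emph{fully centralized}, that is, when its centralizer has maximal order in
its conjugacy class \cite[Lemma 2.2]{BLO14}. The \emph{centralizer}
$C_\calf(Q)$ is the fusion system over $C_S(Q)$ formed by the morphisms which
extend in $\calf$ by the identity on $Q$.

All linking systems in this paper have centric objects.

\begin{Defi}
Let $\calf$ be a saturated fusion system over $S$. Let $\calh$ be a set of
centric subgroups which is closed under $\calf$-conjugacy and overgroups, and
contains all centric radical subgroups. A \emph{linking system} on $\calh$ is a
category $\call$ with object set $\calh$, together with a functor $\delta$ from
the transporter category of $S$ on $\calh$ to $\call$ and a functor
$\pi\colon\call\to\calf$. Both functors are the identity on objects, and the
following hold for $P,Q\in\calh$.
\begin{enumerate}
\item[\textup{(A)}] $Z(P)$ acts freely on $\Mor_\call(P,Q)$ via $\delta_P$, and
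$\pi$ identifies the orbit set with $\Hom_\calf(P,Q)$.
\item[\textup{(B)}] $\pi(\delta_{P,Q}(g))=c_g$ whenever $gPg^{-1}\le Q$.
\item[\textup{(C)}] $\psi\circ\delta_P(g)=\delta_Q(\pi(\psi)(g))\circ\psi$ for
$\psi\in\Mor_\call(P,Q)$ and $g\in P$.
\end{enumerate}
When $\calh$ contains all centric subgroups, $(S,\calf,\call)$ is a
\emph{$p$-local compact group}, with \emph{Sylow subgroup} $S$ and
\emph{classifying space} $|\call|\pc$.
\end{Defi}

\begin{Prop}\label{p:alg}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enumerate}
\item Each morphism in $\calf$ is a composite of restrictions of morphisms
between centric subgroups.
\item Let $P=\bigcup_iP_i$ be an increasing union. For large $i$, restriction
is a bijection $\Hom_\calf(P,S)\to\Hom_\calf(Q,S)$ whenever $P_i\le Q\le P$.
Hence $C_S(\varphi(P_i))=C_S(\varphi(P))$ for all $\varphi\in\Hom_\calf(P,S)$,
and $P_i$ is fully centralized if $P$ is.
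\item In a linking system $\call$, the functor $\delta$ is injective, and all
morphisms are monic and epic.
\item Each linking system $\call$ is of compact type: $|\call|\pc\in\CC$. The
inclusion of a full subcategory which is again a linking system is a mod $p$
equivalence.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (a) follows from \cite[Theorem 3.6]{BLO07}. For (b), we have
$P_i^\bullet=P^\bullet$ for large $i$ by \cite[Lemma 3.2]{BLO14}, and each
morphism on $Q$ extends uniquely to $Q^\bullet$ by
\cite[Proposition 3.3]{BLO07}. Part (c) is in \cite[Proposition A.4]{BLO14},
and (d) is \cite[Proposition A.12 and Corollary A.10]{BLO14}.
\end{proof}

\begin{Thm}\label{t:top}
Let $(S,\calf,\call)$ be a $p$-local compact group. Set $X=|\call|\pc$, and let
$\theta\colon BS\to X$ be the natural map. Let $P$ be a discrete $p$-toral
group.
\begin{enumerate}
\item \textup{\cite[Proposition 4.4]{BLO07}} The space $X$ is $p$-complete, and
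$\pi_1(X)$ is a finite $p$-group onto which $S$ surjects.
\item \textup{\cite[Theorem 6.3]{BLO07}} Each map $BP\to X$ is homotopic to
$\theta\circ B\rho$ for some $\rho\in\Hom(P,S)$, unique up to composition with
morphisms in $\calf$. Evaluation $X^{BP}_0\to X$ is an equivalence.
\item \textup{\cite[Theorem 4 and \S5]{G16}} If $\rho(P)$ is fully centralized,
then $X^{BP}_{\theta B\rho}$ is a classifying space for $C_\calf(\rho(P))$. The
map to it from $BC_S(\rho(P))$ is adjoint to multiplication. In particular,
all components of $X^{BP}$ lie in $\CC$.
\item \textup{\cite[Theorem 2]{G16}} The map $H^*(X;M)\to H^*(BS;M)$ is
injective for each finite abelian $p$-group $M$.
\item \textup{\cite[\S\S4--5]{BCHV}} The algebra $H^*(X)$ is finitely
generated. Its map to $\lim H^*(BV)$, where the limit is over the elementary
abelian subgroups $V$ in $\calf$, has nilpotent kernel. Each element of the
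limit has a power in the image.
\item \textup{\cite[Theorem 7.1]{BLO07}} Set $Z=Z(\calf)$. The elements of $Z$
act via $\delta$ as natural automorphisms of $\Id_\call$, and the resulting
action of $BZ$ on $|\call|$ induces an equivalence $B^2Z\simeq B\Aut_1(X)$.
\end{enumerate}
\end{Thm}

For the form in which (f) is stated, see the proof of
\cite[Proposition 7.1]{BLO14}. When $X=BA\pc$ with $A$ abelian, (f) says that
each fibration with fibre $BA\pc$ over a simply connected base is principal:
its total space is the fibre of a map from the base to $B^2A$.

\begin{Thm}[{\cite[Theorem A]{BLO14}}]\label{t:BLO}
If $X'\to X$ is a finite regular covering and $X'\in\CC$, then $X$ is of
compact type.
\end{Thm}

We often use the \emph{fibre lemma} \cite[II.5.1]{BK}. It says that
$p$-completion preserves a fibration of connected spaces if the fundamental
group of the base acts nilpotently on the mod $p$ homology of the fibre. This
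holds when the action is trivial, and when that group is a finite $p$-group. By
\cite[I.5.2]{BK}, if $X$ is of compact type, then $X\to X\pc$ is a mod $p$
equivalence.

A composite of monomorphisms is a monomorphism, and $f$ is a monomorphism
whenever $g\circ f$ is one.

\begin{Lem}\label{l:mono}
Let $f\colon X\to Y$ be a map between spaces in $\CC$. Let $\rho$ be a
homomorphism between their Sylow subgroups which induces $f\circ\theta$.
\begin{enumerate}
\item The following are equivalent: $f$ is a monomorphism; $\rho$ is injective;
each map $BP\to X$ which becomes null in $Y$, for $P$ a finite $p$-group, is
null.
\item If $f$ is the inclusion of the fibre of a map from $Y$ to some $B\in\CC$,
then $f$ is a monomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a) } The last two conditions are equivalent by Theorem \ref{t:top}(b).
Let $S$ be the Sylow subgroup of $X$, and let $p^r$ be the largest order of an
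elementary abelian subgroup $V\le S$. The Chern classes of $p^r/|V|$ copies of
the regular representation of $V$ define elements of $\lim H^*(BV)$. So by
Theorem \ref{t:top}(e), each $H^*(BV)$ is finite over $H^*(X)$. The same holds
for $Y$.

If $f$ is a monomorphism, then each $H^*(BV)$ is finite over $H^*(Y)$. So
$\rho$ kills no subgroup of order $p$, and is injective. Conversely, if $\rho$
is injective, then each $H^*(BV)$ is finite over $H^*(Y)$. Let $I$ be the
kernel of $H^*(X)\to\prod H^*(BV)$, where the product is over the finitely many
conjugacy classes. Both $H^*(X)$ and $H^*(Y)$ are noetherian, so $H^*(X)/I$ and
all $I^k/I^{k+1}$ are finite over $H^*(Y)$. Since $I$ is nilpotent, $f$ is a
monomorphism.

\step{(b)} A map $BP\to X$ which is null in $Y$ factors through $\Omega B$. By
Theorem \ref{t:top}(b), each map $BP\to\Omega B$ is homotopic to a constant
map. Now apply (a).
\end{proof}

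\begin{Lem}\label{l:cover}
Let $X'\to X$ be a regular covering with finite group $G$, where $X'$ is of
compact type. Then $X$ is of compact type, and $X'\to X$ is a monomorphism. If
$X'\in\CC$ and $G$ is a $p$-group, then $X\in\CC$.
\end{Lem}

\begin{proof}
The fibrewise completion of $X\to BG$ is mod $p$ equivalent to $X$, and has
$(X')\pc$ as a regular covering. So $X$ is of compact type by Theorem
\ref{t:BLO}. The last statement follows by the fibre lemma.

Fix $x\in H^{2d}(X')$ with $d>0$, and a generator $u\in H^2(BS^1)$. The Evens
norm \cite{Ev} of $u^d-x$, for the covering $X'\times BS^1\to X\times BS^1$,
restricts to $\prod_{g\in G}(u^d-g^*x)$. So $x$ is integral over $H^*(X)$.
Since $H^*(X')$ is a finitely generated algebra, it is finite over $H^*(X)$.
\end{proof}

\begin{Lem}\label{l:lift}
Let $A$ be an abelian discrete $p$-toral group. Let $W$ be the nerve of the
linking system of a $p$-local compact group, or a space $K(A',2)$ for an
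abelian $p$-group $A'$. Then each map $W\to B^2A$ lifts to $K(A,2)$.
\end{Lem}

\begin{proof}
It suffices to take $A=\Z/p^\infty$. Then $K(A,2)\to B^2A\simeq K(\Z_p,3)$ is
the Bockstein map, and we must show that $H^3(W;\Z_p)\to H^3(W;\Q_p)$ is zero.
If $W=K(A',2)$, then the target vanishes. If $W=|\call|$, then $H^3(W;\Z_p)$ is
the limit of the groups $H^3(W;\Z/p^n)$, and so injects into $H^3(BS;\Z_p)$ by
Theorem \ref{t:top}(d). This last group is killed by $|S/S_0|$, since
$H^3(BS_0;\Z_p)=0$.
\end{proof}

\section{Products of $p$-local compact groups}\label{s:prod}

The following criterion is used for both products and central extensions. The
argument is taken from the proof of \cite[Lemma 3.5(b)]{BLO14}.

\begin{Lem}\label{l:plus}
Let $\calf$ be a fusion system over $S$. Assume a subgroup $P^+\ge P$ is given
for each $P\le S$, such that each $\varphi\in\Hom_\calf(P,S)$ has a unique
extension $\varphi^+\in\Hom_\calf(P^+,S)$, and
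$\varphi^+(P^+)=\varphi(P)^+$. If $P^+$ is $\calf$-conjugate to a fully
automized receptive subgroup, then so is $P$.
\end{Lem}

\begin{proof}
By uniqueness, $\varphi\mapsto\varphi^+$ respects composition and sends $c_g$
to $c_g$. We can assume that $R=P^+$ is fully automized and receptive. The
stabilizer $H$ of $P$ in $\Aut_\calf(R)$ acts on $\Aut_\calf(R)/\Aut_S(R)$, and
has an orbit of order prime to $p$. Let $\beta^{-1}\Aut_S(R)$ lie in this
orbit. After replacing $P$ by $\beta(P)$, the subgroup $H\cap\Aut_S(R)$ has
finite index prime to $p$ in $H$. Restriction identifies these two groups with
$\Aut_S(P)$ and $\Aut_\calf(P)$, so $P$ is fully automized. For
$\varphi\in\Iso_\calf(Q,P)$, uniqueness gives $N_\varphi\le N_{\varphi^+}$. So
$P$ is receptive.
\end{proof}

The next result is stated in \cite[\S1]{G13}, following
\cite[Lemma 1.5]{BLO03}. We include a proof.

\begin{Prop}\label{p:prod}
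If $X_1,X_2\in\CC$, then $X_1\times X_2\in\CC$.
\end{Prop}

\begin{proof}
Let $X_i$ be the classifying space of $(S_i,\calf_i,\call_i)$, and set
$S=S_1\times S_2$. For $P\le S$, let $P_i\le S_i$ be its projections, and set
$P^+=P_1\times P_2$. Let $\calf$ be the fusion system over $S$ whose morphisms
on $P$ are the restrictions of the maps $\varphi_1\times\varphi_2$, for
$\varphi_i\in\Hom_{\calf_i}(P_i,S_i)$. The $\varphi_i$ are determined by this
restriction. A product of fully automized receptive subgroups is fully
automized and receptive, and axiom (III) can be checked on the two projections.
So $\calf$ is saturated by Lemma \ref{l:plus}.

We have $C_S(P)=C_{S_1}(P_1)\times C_{S_2}(P_2)$. Hence if $P$ is centric, then
$P_1$ and $P_2$ are centric and $Z(P)=Z(P_1)\times Z(P_2)$. For centric $P$ and
$Q$, let $\Mor_\call(P,Q)$ be the set of pairs $(\psi_1,\psi_2)$, where
$\psi_i\in\Mor_{\call_i}(P_i,Q_i)$ and $\pi(\psi_1)\times\pi(\psi_2)$ sends $P$
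into $Q$. The axioms for $\call_1$ and $\call_2$ show that $(S,\calf,\call)$ is
a $p$-local compact group. The functor $P\mapsto P^+$ is left adjoint to the
inclusion of $\call_1\times\call_2$ in $\call$. Thus
$|\call|\simeq|\call_1|\times|\call_2|$, and $|\call|\pc\simeq X_1\times X_2$.
\end{proof}

\section{Central extensions and quotients}\label{s:cent}

For $p$-local finite groups, results of the kind proven in this section are due
to Broto, Castellana, Grodal, Levi, and Oliver \cite[\S\S4,\,6]{BCGLO}, and our
constructions of categories follow theirs. For related work over discrete
$p$-toral groups, see the appendices of \cite{G13} and \cite[\S1]{BLO24}.

Let $A$ be central in a fusion system $\calf$ over $S$. For $A\le P\le S$, set
$\bar P=P/A$, and let $P^\sharp\le P$ be the preimage of $Z(\bar P)$. The
morphisms between such subgroups induce a fusion system $\bar\calf$ over
$\bar S$. Set
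\[ K_P=\ker\bigl[\Aut_\calf(P)\to\Aut_{\bar\calf}(\bar P)\bigr]. \]
Two morphisms in $\Hom_\calf(P,S)$ induce the same map on $\bar P$ exactly when
they differ by an element of $K_P$. The group $K_P$ embeds in $\Hom(\bar P,A)$,
via $\alpha\mapsto(xA\mapsto x^{-1}\alpha(x))$. A homomorphism of finite order
kills the divisible group $\bar P_0$, so the torsion subgroup of
$\Hom(\bar P,A)$ is a finite $p$-group.

\begin{Lem}\label{l:quot}
Assume $\calf$ is saturated. Then $\bar\calf$ is saturated. The set
\[ \calh=\{P\ge A\mid \bar P\text{ is centric in }\bar\calf\} \]
consists of centric subgroups, is closed under $\calf$-conjugacy and
overgroups, and contains all centric radical subgroups. For $P\in\calh$, we
have $K_P=\Aut_{P^\sharp}(P)$.
\end{Lem}

\begin{proof}
Let $P\ge A$ be fully automized and receptive. Then $\Aut_\calf(P)$ is a
torsion group, so $K_P$ is a finite normal $p$-subgroup of it. Since
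$\Aut_S(P)$ has index prime to $p$, it contains $K_P$. Hence $\bar P$ is fully
automized, and $N_{\bar\varphi}=N_\varphi/A$ for each
$\varphi\in\Iso_\calf(Q,P)$. So $\bar P$ is also receptive.

Let $Q=\bigcup_iQ_i$ be an increasing union of subgroups containing $A$. Let
$\chi\colon\bar Q\to\bar S$ be a homomorphism whose restrictions to the
$\bar Q_i$ lie in $\bar\calf$. Since $K_{Q_i}$ is finite, the set of lifts of
$\chi|_{\bar Q_i}$ to $\calf$ is finite and nonempty. So there is a compatible
sequence of lifts, and its union lies in $\calf$. This proves (III) for
$\bar\calf$.

The first two statements about $\calh$ are clear. For the others, we can assume
that $P$ is fully automized and receptive. If $P\in\calh$, then each element of
$K_P$ is conjugation by some $g\in S$ which centralizes $\bar P$, and so
$g\in P^\sharp$. Thus $K_P=\Aut_{P^\sharp}(P)$. If instead $P$ is centric and
radical, then $P\ge A$ and $K_P\le\Inn(P)$. Each $g\in S$ which centralizes
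$\bar P$ then lies in $PC_S(P)=P$. Since $\bar P$ is receptive, it follows that
$\bar P$ is centric.
\end{proof}

\begin{Lem}\label{l:satext}
Assume that $\bar\calf$ is saturated, and that
\begin{equation}\label{e:star}
K_P\le\Aut_S(P)\quad\text{whenever $P\ge A$ and $\bar P$ is fully centralized.}
\end{equation}
Then $\calf$ is saturated.
\end{Lem}

\begin{proof}
Let $P\ge A$ be such that $\bar P$ is fully automized and receptive. By
\eqref{e:star}, $P$ is fully automized. Fix $\varphi\in\Iso_\calf(Q,P)$. Since
$N_\varphi/A\le N_{\bar\varphi}$, there is $\psi\in\Hom_\calf(N_\varphi,S)$
which agrees with $\varphi$ on $\bar Q$. By \eqref{e:star},
$\varphi\circ(\psi|_Q)^{-1}=c_g$ for some $g\in S$, and then $c_g\circ\psi$
extends $\varphi$. So $P$ is receptive. By Lemma \ref{l:plus}, applied with
$Q^+=QA$, each subgroup of $S$ is conjugate to one which is fully automized and
receptive.

To prove (III), let $P=\bigcup_iP_i$ and $\varphi\in\Hom(P,S)$ be as in that
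axiom. Extending by the identity on $A$, we can assume that $P_i\ge A$. Then
$\bar\varphi$ lies in $\bar\calf$, and lifts to some $\psi\in\Hom_\calf(P,S)$.
The automorphism $\alpha=\psi^{-1}\varphi$ of $P$ restricts to an element of
$K_{P_i}$ for each $i$, and we must show that it lies in $\calf$. After
conjugating, we can assume that $\bar P$ is fully centralized.

By Proposition \ref{p:alg}(b) and \eqref{e:star}, for large $i$, $\alpha$
agrees on $P_i$ with $c_{g_i}$ for some $g_i\in S$ which centralizes $\bar P$.
The automorphisms $c_{g_i}|_P$ are torsion elements of $\Hom(\bar P,A)$, so
there are only finitely many of them. One of them agrees with $\alpha$ on
infinitely many $P_i$, and hence is equal to $\alpha$.
\end{proof}

We can now prove the main result of this section.

\begin{Prop}\label{p:cent}
Let $A$ be an abelian discrete $p$-toral group, and let
$X\to\bar X\xrightarrow{\omega}B^2A$ be a fibration of connected spaces. Then
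$\bar X\in\CC$ if and only if $X\in\CC$ and the connecting map $BA\pc\to X$ is
a monomorphism.
\end{Prop}

\begin{proof}
In Steps 1--3, we assume that $\bar X$ is the classifying space of
$(\bar S,\bar\calf,\bar\call)$, and prove that $X\in\CC$. The connecting map is
then a monomorphism by Lemma \ref{l:mono}(b). The converse is shown in Step 4.

\step{Step 1:} By Lemma \ref{l:lift}, the restriction of $\omega$ to
$|\bar\call|$ comes from a class in $H^2(|\bar\call|;A)$. Represent this class
by a normalized cocycle $c$. Let $\call$ be the category with the same objects
as $\bar\call$, whose morphisms are the pairs $(\psi,a)$ with
$\psi\in\Mor(\bar\call)$ and $a\in A$, and where
\[ (\psi,a)\circ(\psi',a')=(\psi\circ\psi',\,aa'c(\psi,\psi')). \]
With the appropriate choice of sign for $c$, the map $|\call|\to|\bar\call|$ is
the principal $BA$-bundle with the given class. So $|\call|\pc\simeq X$ by the
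fibre lemma.

Let $S\le\Aut_\call(\bar S)$ be the preimage of $\bar\delta(\bar S)$. This is a
central extension of $\bar S$ by $A$, and we rename each object $\bar P$ of
$\call$ by its preimage $P\le S$. Choose lifts $\iota_P\in\Mor_\call(P,S)$ of
the morphisms $\bar\delta_{\bar P,\bar S}(1)$, with $\iota_S=\Id$. For $g\in S$
with $gPg^{-1}\le Q$, let $\delta_{P,Q}(g)$ be the unique lift of
$\bar\delta_{\bar P,\bar Q}(\bar g)$ such that
$\iota_Q\circ\delta_{P,Q}(g)=g\circ\iota_P$. By uniqueness, $\delta$ is a
functor.

Fix $\psi\in\Mor_\call(P,Q)$ and $g\in P$. By axiom (C) and Proposition
\ref{p:alg}(c) for $\bar\call$, there is a unique $h\in Q$ such that
$\psi\circ\delta_P(g)=\delta_Q(h)\circ\psi$. Set $\pi(\psi)(g)=h$. Then
$\pi(\psi)$ is a homomorphism which is the identity on $A$ and induces
$\bar\pi(\bar\psi)$ on $\bar P$, so it is injective. Also, $\pi$ is a functor,
and axioms (B) and (C) hold by construction.

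Let $\calf$ be the smallest fusion system over $S$ which contains all
$\pi(\psi)$. Then $A$ is central in $\calf$, and the quotient is $\bar\calf$ by
Proposition \ref{p:alg}(a). Let $\theta\colon BS\to|\call|\to X$ be the natural
map. Axiom (C) says that $\psi$ is a natural transformation between two
functors from the group $P$ to $\call$. Hence
\begin{equation}\label{e:inv}
\theta\circ B\varphi\simeq\theta|_{BP}\qquad
\text{for all $P\le S$ and $\varphi\in\Hom_\calf(P,S)$},
\end{equation}
since this holds for the generators $\pi(\psi)$ and is preserved under
composition, restriction, and inversion.

\step{Step 2:} We next prove \eqref{e:star}. Let $P\ge A$ be such that $\bar P$
is fully centralized, and let $\rho\colon P\to\bar S$ be the projection. There
is a map of principal fibrations from $BS\to B\bar S$ to $X\to\bar X$. Consider
the induced map of fibrations
\[ \bigl(BS^{BP}\to B\bar S^{BP}\bigr)\longrightarrow
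\bigl(X^{BP}\to\bar X^{BP}\bigr), \]
with base points given by $\rho$. The two fibres are equivalent to $BA^{BP}$
and $(BA\pc)^{BP}$. So the map between them is a bijection on components, both
sets being $\Hom(P,A)$. By Theorem \ref{t:top}(a,c), the group
$\pi_1(B\bar S^{BP},B\rho)=C_{\bar S}(\bar P)$ surjects onto the fundamental
group of $\bar X^{BP}$ at the base point. These two groups therefore have the
same orbits on the components of the fibre. In other words, two lifts
$BP\to BS$ of $B\rho$ which become homotopic in $X$ are homotopic in $BS$.

For $\alpha\in K_P$, this applies to $B\alpha$ and the inclusion, by
\eqref{e:inv}. So $\alpha\in\Aut_S(P)$. Thus \eqref{e:star} holds, and $\calf$
is saturated by Lemma \ref{l:satext}.

\step{Step 3:} The object set of $\call$ is the set $\calh$ of Lemma
\ref{l:quot}. By axiom (A) for $\bar\call$, the group $P^\sharp$ acts freely on
$\Mor_\call(P,Q)$, with orbit set $\Hom_{\bar\calf}(\bar P,\bar Q)$. It acts on
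$\Hom_\calf(P,Q)$ with the same orbit set, since $K_P=\Aut_{P^\sharp}(P)$, and
all stabilizers for this action are equal to $Z(P)$. As $\pi$ is equivariant,
axiom (A) holds for $\call$. So $\call$ is a linking system, and $X\in\CC$ by
Proposition \ref{p:alg}(d).

\step{Step 4:} Now assume that $X$ is the classifying space of
$(S,\calf,\call)$, and that $BA\pc\to X$ is a monomorphism. Set $Z=Z(\calf)$.
By Theorem \ref{t:top}(f), the fibration $\omega$ is classified by a map
$B^2A\to B^2Z$. By Lemma \ref{l:lift}, the restriction of this map to $K(A,2)$
is induced by a homomorphism $\eta\colon A\to Z$. Thus $BA$ acts on $|\call|$
via $\eta$, and the pullback of $\bar X$ to $K(A,2)$ is the fibrewise
completion of $|\call|_{hBA}$. In particular, there is a mod $p$ equivalence
$|\call|_{hBA}\to\bar X$. The connecting map restricts to the orbit map
$BA\to X$, which is induced by $\eta$. So $\eta$ is injective by Lemma
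\ref{l:mono}, and we regard $A$ as a central subgroup of $\calf$.

Let $\call_\calh\subseteq\call$ be the full subcategory on the set $\calh$ of
Lemma \ref{l:quot}. It is a linking system, so
$|\call_\calh|\subseteq|\call|$ is a $BA$-equivariant mod $p$ equivalence.
Define $\bar\call$ by setting
\[ \Mor_{\bar\call}(\bar P,\bar Q)=\Mor_\call(P,Q)/\delta_P(A)
\qquad(P,Q\in\calh). \]
Composition is well defined by axiom (C). The group $P^\sharp$ acts freely on
$\Mor_\call(P,Q)$ by Proposition \ref{p:alg}(c), and its orbit set is
$\Hom_\calf(P,Q)/K_P=\Hom_{\bar\calf}(\bar P,\bar Q)$. Hence
$(\bar S,\bar\calf,\bar\call)$ is a $p$-local compact group.

The simplicial group $BA$ acts freely on the nerve of $\call_\calh$, with
quotient the nerve of $\bar\call$. We thus have mod $p$ equivalences
\[ |\bar\call|\simeq|\call_\calh|_{hBA}\longrightarrow|\call|_{hBA}
\longrightarrow\bar X. \]
Since $\bar X$ is $p$-complete by the fibre lemma, $\bar X\in\CC$.
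\end{proof}

The following corollary can also be approached through the hyperfocal subgroup
theorem in the second appendix of \cite{G13}. We obtain it by realizing a
covering inside a centralizer.

\begin{Cor}\label{c:cover}
Each connected covering of a space in $\CC$ lies in $\CC$.
\end{Cor}

\begin{proof}
Fix $X\in\CC$. Since $\pi_1(X)$ is a finite $p$-group, it suffices to consider
the covering $X'$ defined by a nonzero class $\xi\in H^1(X)$. Set $V=\Z/p$, and
let $u\in H^1(BV)$ be a generator. Let $W$ be the fibre of
\[ \xi\times u\colon X\times BV\longrightarrow K(\F_p,2). \]
Then $W\in\CC$ by Propositions \ref{p:prod} and \ref{p:cent}.

The component of $(X\times BV)^{BV}$ which contains the inclusion of the second
factor is equivalent to $X\times BV$, by Theorem \ref{t:top}(b). Its evaluation
map is given by multiplication on $BV$, and pulls $\xi\times u$ back to
$\xi\times u\times1+\xi\times1\times u$. Hence its map to
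$K(\F_p,2)^{BV}_0\simeq K(\F_p,2)\times K(\F_p,1)$ is $(\xi\times u,\xi)$. Since
$\xi$ vanishes on $X'$, the fibre of this map is $X'\times BV\times BV$. This
fibre is a component of $W^{BV}$, so it lies in $\CC$ by Theorem
\ref{t:top}(c). Proposition \ref{p:cent}, applied with $A=V\times V$ and with
$\omega$ constant, now shows that $X'\in\CC$.
\end{proof}

\section{Fibrations over classifying spaces}\label{s:ext}

\begin{Prop}\label{p:ext}
Let $F\to E\to B$ be a fibration, where $F,B\in\CC$. Then $E\in\CC$, and
$F\to E$ is a monomorphism.
\end{Prop}

\begin{proof}
By Lemma \ref{l:mono}(b), it suffices to show that $E\in\CC$. The universal
cover of $B$ lies in $\CC$ by Corollary \ref{c:cover}. The pullback of $E$ to
it is a regular covering of $E$ whose group is a finite $p$-group. So by Lemma
\ref{l:cover}, we can assume that $B$ is simply connected.

The fibration is then classified by a map
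$\omega\colon B\to B\Aut_1(F)\simeq B^2Z$, where $Z$ is the centre of the
fusion system of $F$. Let $\hat B$ be the fibre of $\omega$. By Proposition
\ref{p:cent}, $\hat B\in\CC$, and $BZ\pc\to\hat B$ is a monomorphism.

Set $\hat E=E\times_B\hat B$. Since $\omega$ is null on $\hat B$, we have
$\hat E\simeq F\times\hat B$, and this lies in $\CC$ by Proposition
\ref{p:prod}. On the other hand, $\hat E$ is the fibre of the composite
$E\to B\to B^2Z$. The connecting map $BZ\pc\to\hat E$ is a monomorphism,
because its composite with $\hat E\to\hat B$ is one. So $E\in\CC$ by
Proposition \ref{p:cent}.
\end{proof}

\section{The proof of Theorem A}\label{s:proof}

One more lemma is needed. It will let us control fundamental groups of
centralizers in the total space.

\begin{Lem}\label{l:loop}
Let $F\to E\to B$ be a fibration of connected spaces, and let $K$ be a
connected pointed space. Assume that $F\to F^K_0$ is an equivalence, and that
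each map $K\to F$ which becomes null in $E$ is null. Fix $\iota\colon K\to F$.
Then the image of the homomorphism $\pi_1(E^K,\iota)\to\pi_1(B)$, induced by
evaluation at the base point, fixes the class of $\iota$ in $[K,F]$.
\end{Lem}

\begin{proof}
Let $\gamma\colon S^1\times K\to E$ be a loop at $\iota$, and let
$g\in\pi_1(B)$ be its image. The projection $u\colon S^1\times K\to B$ of
$\gamma$ is constant on $*\times K$, and $\gamma$ is a section of $D=u^*E$.

Pull back the fibration $E^K\to B^K$ along the loop $u$. This gives a fibration
over $S^1$ with fibre $F^K$. Its monodromy sends the constant maps to maps
which are null in $E$, and hence preserves $F^K_0$. Let $W\to S^1$ be the
resulting subfibration with fibre $F^K_0\simeq F$.

Evaluation defines a map $e\colon W\times K\to D$ over $S^1\times K$. It is an
equivalence on fibres, and hence a fibre homotopy equivalence. Restricting $e$
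to $S^1\times *$, we see that the monodromy of $W$ is the action of $g$ on $F$.
Over $*\times K$, the restriction of $e$ to constant maps is the identity on
$F\times K$. So $\gamma$ corresponds to a map $S^1\times K\to W$ over $S^1$
whose restriction to $*\times K$ is homotopic to $\iota$. This means that the
monodromy of $W$ fixes the class of $\iota$.
\end{proof}

We now restate Theorem \ref{ThA}, with a little more detail, and prove it.

\begin{Thm}\label{t:main}
Let $F\to E\to B$ be a fibration of connected spaces, where $F$ is of compact
type. The image $G$ of $\pi_1(B)$ in $\Aut(H^*(F))$ is finite. Let $B'\to B$
and $E'\to E$ be the associated regular $G$-coverings. Then $B'$ is of compact
type if and only if $E$ is of compact type and $F\to E$ is a monomorphism. In
this case, $F\pc\to(E')\pc\to(B')\pc$ is a fibration of spaces in $\CC$.
\end{Thm}

\begin{proof}
The group $G$ is finite because $H^*(F)$ is a finitely generated graded
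$\F_p$-algebra.

Assume $B'$ is of compact type. By the fibre lemma,
$F\pc\to(E')\pc\to(B')\pc$ is a fibration. By Proposition \ref{p:ext}, $E'$ is
of compact type and $F\to E'$ is a monomorphism. By Lemma \ref{l:cover}, $E$ is
of compact type and $E'\to E$ is a monomorphism. This proves one implication
and the last statement.

For the rest of the proof, assume that $E$ is of compact type and that $F\to E$
is a monomorphism. Write $X=F\pc$ and $Y=E\pc$. Let
\[ X\longrightarrow E^\vee\longrightarrow B^\vee
\qquad\text{and}\qquad \kappa\colon E^\vee\longrightarrow Y \]
be the fibration and the map given by Proposition \ref{p:prof}. The restriction
of $\kappa$ to $X$ is the completion of $F\to E$, and so is a monomorphism.

\step{Step 1:} Let $\calf$ be the fusion system of $X$, over the Sylow subgroup
$T$. Write $T$ as an increasing union of finite subgroups $T_n$. Set $P=T_n$
for large $n$, and let $\iota\colon BP\to X$ be the inclusion. By Proposition
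\ref{p:alg}(b), $P$ is fully centralized, $C_T(P)=Z(T)$, and all morphisms in
$C_\calf(P)$ are inclusions. Hence by Theorem \ref{t:top}(c),
\begin{equation}\label{e:ZT}
X^{BP}_\iota\simeq BZ(T)\pc,
\end{equation}
and evaluation corresponds to the inclusion of $Z(T)$.

By Theorem \ref{t:top}(d), $H^*(X)$ injects into $H^*(BT)=\lim_nH^*(BT_n)$.
Since $G$ is finite and acts faithfully on $H^*(X)$, we can also take $n$ large
enough that
\begin{equation}\label{e:faith}
\iota^*\circ g^*\ne\iota^*\qquad\text{for all $1\ne g\in G$.}
\end{equation}

Set $M=(E^\vee)^{BP}_\iota$. A map $BP\to X$ which is null in $E^\vee$ is null
in $Y$, and hence is null by Lemma \ref{l:mono}(a). Together with Theorem
\ref{t:top}(b), this shows that Lemma \ref{l:loop} applies to the fibration
$E^\vee\to B^\vee$, with $K=BP$. So the image of $\pi_1(M)$ in $\pi_1(B^\vee)$
fixes the class of $\iota$. By \eqref{e:faith} and Proposition
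\ref{p:prof}(a), the image of $\pi_1(M)$ in $G$ is trivial. Proposition
\ref{p:prof}(c) now shows that $M$ is equivalent to a component of $Y^{BP}$.
Thus $M\in\CC$ by Theorem \ref{t:top}(c).

\step{Step 2:} Set $N=(B^\vee)^{BP}_0$. The fibre of $M\to N$ is a union of
components of $X^{BP}$, and there are finitely many of these by Theorem
\ref{t:top}(b). Since $\pi_1(M)$ is finite, so is $\pi_1(N)$.

Let $\tilde N$ be the universal cover of $N$, and let $\tilde M$ be the base
point component of $M\times_N\tilde N$. Then $\tilde M\in\CC$ by Corollary
\ref{c:cover}. By \eqref{e:ZT}, there is a fibration
\[ BZ(T)\pc\longrightarrow\tilde M\longrightarrow\tilde N, \]
and it is principal because $\tilde N$ is simply connected. The composite of
the fibre inclusion with $\tilde M\to M\to E^\vee\to Y$ is the monomorphism
$BZ(T)\pc\to X\to Y$. So the fibre inclusion is a monomorphism, and
$\tilde N\in\CC$ by Proposition \ref{p:cent}.

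\step{Step 3:} The inclusion of the constant maps and evaluation make $B^\vee$
a retract of $N$. Hence $\pi_1(B^\vee)$ is finite, and the universal cover $U$
of $B^\vee$ is a retract of $\tilde N$. The fibre of evaluation $N\to B^\vee$
is connected, and its homotopy groups are
\[ [\Sigma^kBP,B^\vee]_*\cong[\Sigma^kBP,U]_*\qquad(k\ge1). \]
These are retracts of the groups $[\Sigma^kBP,\tilde N]_*$, which vanish by
Theorem \ref{t:top}(b). So $N\simeq B^\vee$, and $U\simeq\tilde N\in\CC$.

The kernel of $\pi_1(B^\vee)\to G$ is finite and pro-$p$, and hence is a finite
$p$-group. By Lemma \ref{l:cover}, the corresponding covering of $B^\vee$ lies
in $\CC$. So $B'$ is of compact type by Proposition \ref{p:prof}(b).
\end{proof}

\appendix

\section{Profinite spaces and mapping spaces}

We work here with $\infty$-categories. Let $\calp$ be the category of spaces
which have finitely many components and finitely many nonzero homotopy groups,
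all of them finite, and such that $\pi_n$ is a $p$-group for $n\ge2$. Let
$\calp_p\subseteq\calp$ consist of the \emph{$p$-finite} spaces: those whose
fundamental groups are also $p$-groups. Both categories are closed under finite
limits, and under $(-)^{BP}$ for a finite $p$-group $P$. For
$\bX=\{X_\alpha\}$ in $\Pro(\calp)$, set
\[ |\bX|=\lim X_\alpha,\qquad H^*(\bX)=\colim H^*(X_\alpha),\qquad
\bX^{BP}=\{X_\alpha^{BP}\}. \]
Each space $X$ has a $p$-profinite completion $\hat X\in\Pro(\calp_p)$, which
corepresents $\Map(X,-)$ on $\calp_p$. In particular, $H^*(\hat X)=H^*(X)$. We
use the following standard facts; see \cite{Mo}, \cite[\S3]{DAG}, and
\cite[Appendix E]{SAG}.
\begin{enumerate}
\item[(P1)] The homotopy groups and the set of components of $|\bX|$ are the
limits of those of the $X_\alpha$. The functor $|{-}|$ preserves finite limits
and detects equivalences.
\item[(P2)] A map in $\Pro(\calp_p)$ which induces an isomorphism on $H^*$ is
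an equivalence.
\item[(P3)] If $H^*(X)$ is finite in each degree, then $|\hat X|\simeq X\pc$.
\end{enumerate}
A point $x\in|\bX|$ determines a component $\bX_x\in\Pro(\calp)$. Its limit is
the component of $x$ in $|\bX|$, and
$H^*(\bX_x)=H^*(\bX)\otimes_{H^0(\bX)}\F_p$.

Set $V=\Z/p$, and let $T_V$ be Lannes' functor \cite{La}. It is exact and
commutes with colimits.

\begin{Lem}\label{l:T}
For each $K\in\calp$, the natural map $T_VH^*(K)\to H^*(K^{BV})$ is an
isomorphism.
\end{Lem}

\begin{proof}
When $K$ is $p$-finite, this is the geometric interpretation of $T_V$ due to
Lannes, Dror Farjoun--Smith, and Morel \cite{La,DS,Mo}. In general, we can
assume $K$ is connected. Let $K_1\to K$ be the covering associated to a Sylow
$p$-subgroup of $\pi_1(K)$, and set $K_2=K_1\times_KK_1$. Both $K_1$ and $K_2$
are $p$-finite. Since the degree of the covering is prime to $p$, the transfer
shows that $H^*(K)$ is the equalizer of $H^*(K_1)\rightrightarrows H^*(K_2)$.

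The map $K_1^{BV}\to K^{BV}$ is also a finite covering. Its fibres are fixed
point sets of actions of $V$ on the fibre of $K_1\to K$, and so have order
prime to $p$. Hence $H^*(K^{BV})$ is the equalizer of
$H^*(K_1^{BV})\rightrightarrows H^*(K_2^{BV})$. The lemma follows, since $T_V$
is exact.
\end{proof}

The induction in the next proof goes back to Dwyer and Zabrodsky \cite{DZ}, and
is used for $p$-profinite spaces in Lurie's lectures \cite{Lu}.

\begin{Prop}\label{p:smith}
Let $P$ be a finite $p$-group. If a map $\bX\to\bY$ in $\Pro(\calp)$ induces an
isomorphism on $H^*$, then so does $\bX^{BP}\to\bY^{BP}$.
\end{Prop}

\begin{proof}
We use induction on $|P|$. Let $Q$ be a normal subgroup of $P$ with
$P/Q\cong V$. For $K\in\calp$, set $D(K)=\Map(EP/Q,K)_{hV}$. This space lies in
$\calp$. It fibres over $BV$ with fibre $K^{BQ}$, and its space of sections is
$K^{BP}$. By the induction hypothesis and the Serre spectral sequence,
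$D(\bX)\to D(\bY)$ induces an isomorphism on $H^*$. By Lemma \ref{l:T}, so does
$D(\bX)^{BV}\to D(\bY)^{BV}$.

This last map lies over $BV^{BV}$, so it is also an isomorphism on the parts
which lie over the component of the identity. Composing sections with
translations of $BV$ identifies that part of $D(K)^{BV}$ with
$BV\times K^{BP}$, naturally in $K$. The result now follows from the K\"unneth
formula.
\end{proof}

We also need the following form of the Eilenberg--Moore theorem (cf.\ \cite{Dw}
and \cite[\S1.1]{DAG}). Let $\Phi\to X\to W$ be a fibration over a connected
space, such that each $H^q(\Phi)$ is finite and is a nilpotent
$\pi_1(W)$-module. Then
\begin{equation}\label{e:EM}
C^*(X)\otimes_{C^*(W)}\F_p\simeq C^*(\Phi),
\end{equation}
where the tensor product is derived. No finiteness is required of $W$. Indeed,
for a local system $\mathcal A$ of cochain complexes on $W$, consider the map
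from $C^*(W;\mathcal A)\otimes_{C^*(W)}\F_p$ to the stalk of $\mathcal A$. It
is an equivalence for $\mathcal A=\F_p$, and hence for each truncation of the
system of cochains on the fibres. If the cohomology of $\mathcal A$ lies in
degrees $\ge n$, then so does that of the tensor product, by the bar
construction. These two remarks give \eqref{e:EM}.

\begin{Prop}\label{p:prof}
Let $F\to E\to B$ be a fibration of connected spaces, where $F$ and $E$ are of
compact type. Let $G$ be the finite image of $\pi_1(B)$ in $\Aut(H^*(F))$, and
let $B'\to B$ be the associated covering. Then this fibration maps to a
fibration $F\pc\to E^\vee\to B^\vee$ of connected spaces, by the completion map
on fibres. There are maps $B^\vee\to BG$ under $B$ and
$\kappa\colon E^\vee\to E\pc$ under $E$, and the following hold.
\begin{enumerate}
\item The group $\pi_1(B^\vee)$ acts on $H^*(F\pc)=H^*(F)$ through $G$.
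\item The kernel of $\pi_1(B^\vee)\to G$ is a pro-$p$ group. If the
corresponding covering of $B^\vee$ lies in $\CC$, then $B'$ is of compact type.
\item Let $P$ be a finite $p$-group, and let $M$ be a component of
$(E^\vee)^{BP}$ which lies over $BG^{BP}_0\simeq BG$. If $\pi_1(M)\to G$ is
trivial, then $\kappa$ induces an equivalence from $M$ to a component of
$(E\pc)^{BP}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider the spaces $K\to BG$ with $p$-finite fibre; that is, the $p$-finite
spaces with an action of $G$. They lie in $\calp$. For a space $W$ over $BG$,
the functor $\Map_{BG}(W,-)$ on these spaces preserves finite limits, and so is
corepresented by a pro-object $\mathbf W$. Let $W'$ be the fibre of $W\to BG$.
For $L$ a $p$-finite space, we can take $K=L\times BG$, or let $K$ be given by
the coinduced $G$-space $\Map(G,L)$. The first choice shows that there is a map
$\mathbf W\to\hat W$ which is an isomorphism on $H^*$. The second shows that
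the fibre of $\mathbf W\to BG$ is $\widehat{W'}$.

Apply this to $E\to B\to BG$, to obtain $\bE\to\bB\to BG$. Set $E^\vee=|\bE|$
and $B^\vee=|\bB|$. Let $\kappa$ be the limit of $\bE\to\hat E$, where
$|\hat E|\simeq E\pc$ by (P3).

The fibre $\mathbf\Phi$ of $\bE\to\bB$ is also the fibre of
$\widehat{E'}\to\widehat{B'}$, where $E'=E\times_BB'$. Represent this last map
by a system of maps between connected $p$-finite spaces. Formula \eqref{e:EM}
holds for each of them, and it also holds for $E'\to B'$. Passing to the
colimit gives
\[ C^*(\mathbf\Phi)\simeq C^*(E')\otimes_{C^*(B')}\F_p\simeq C^*(F). \]
So $\mathbf\Phi\simeq\hat F$ by (P2). By (P1) and (P3), the fibre of
$E^\vee\to B^\vee$ is $F\pc$.

\step{(a)} The kernel of $\pi_1(B^\vee)\to G$ is the pro-$p$ completion of
$\pi_1(B')$. Hence $\pi_1(B)$ has dense image in the profinite group
$\pi_1(B^\vee)$. The latter acts continuously on
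$H^*(\mathbf\Phi)\cong H^*(F\pc)$, extending the action of $\pi_1(B)$. So it
acts through $G$.

\step{(b)} The first statement was just noted. The covering in question is
$L=|\widehat{B'}|$. Assume $L\in\CC$. The natural map
$\hat L\to\widehat{B'}$ is an equivalence on limits by (P3), and hence is an
equivalence by (P1). So $H^*(L)\cong H^*(\widehat{B'})=H^*(B')$. Thus $B'\to L$
is a mod $p$ equivalence, and $(B')\pc\simeq L\in\CC$.

\step{(c)} Write $\bE=\{E_\alpha\}$, and let $\mathbf M=\{M_\alpha\}$ be the
component of $\bE^{BP}$ whose limit is $M$. Since $\pi_1(M)$ is the limit of
the finite groups $\pi_1(M_\alpha)$, the map $\pi_1(M_\alpha)\to G$ is trivial
for all sufficiently large $\alpha$. The fibre of $M_\alpha\to BG^{BP}_0$ is a
union of components of $(E'_\alpha)^{BP}$, where $E'_\alpha$ is the $p$-finite
fibre of $E_\alpha\to BG$. So $M_\alpha$ is $p$-finite for large $\alpha$, and
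$\mathbf M$ lies in $\Pro(\calp_p)$.

By Proposition \ref{p:smith}, $\bE^{BP}\to\hat E^{BP}$ induces an isomorphism
on $H^*$. Hence so does the map from $\mathbf M$ to the corresponding component
of $\hat E^{BP}$. This map is an equivalence by (P2), and (c) follows upon
taking limits.
\end{proof}

\begin{thebibliography}{BCGLO}

\bibitem[BCHV]{BCHV} T. Barthel, N. Castellana, D. Heard, \& G. Valenzuela,
Stratification and duality for homotopical groups, Adv. Math. 354 (2019),
106733

\bibitem[BK]{BK} A. K. Bousfield \& D. M. Kan, Homotopy limits, completions and
localizations, Lecture Notes in Math. 304, Springer-Verlag (1972)

\bibitem[BCGLO]{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi, \&
B. Oliver, Extensions of $p$-local finite groups, Trans. Amer. Math. Soc. 359
(2007), 3791--3858

\bibitem[BLO03]{BLO03} C. Broto, R. Levi, \& B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856

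\bibitem[BLO07]{BLO07} C. Broto, R. Levi, \& B. Oliver, Discrete models for the
$p$-local homotopy theory of compact Lie groups and $p$-compact groups, Geom.
Topol. 11 (2007), 315--427

\bibitem[BLO14]{BLO14} C. Broto, R. Levi, \& B. Oliver, An algebraic model for
finite loop spaces, Algebr. Geom. Topol. 14 (2014), 2915--2981. Numbering as in
arXiv:1212.2033, version of December 2012

\bibitem[BLO24]{BLO24} C. Broto, R. Levi, \& B. Oliver, Realizability of fusion
systems by discrete groups, arXiv:2409.09703

\bibitem[DS]{DS} E. Dror Farjoun \& J. Smith, A geometric interpretation of
Lannes' functor $T$, Ast\'erisque 191 (1990), 87--95

\bibitem[Dw]{Dw} W. G. Dwyer, Strong convergence of the Eilenberg--Moore
spectral sequence, Topology 13 (1974), 255--265

\bibitem[DW]{DW} W. G. Dwyer \& C. W. Wilkerson, Homotopy fixed-point methods
for Lie groups and finite loop spaces, Ann. of Math. 139 (1994), 395--442

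\bibitem[DZ]{DZ} W. G. Dwyer \& A. Zabrodsky, Maps between classifying spaces,
Lecture Notes in Math. 1298, Springer-Verlag (1987), 106--119

\bibitem[Ev]{Ev} L. Evens, A generalization of the transfer map in the
cohomology of groups, Trans. Amer. Math. Soc. 108 (1963), 54--65

\bibitem[G13]{G13} A. Gonz\'alez, Irreducible $p$-local compact groups I. The
structure of $p$-local compact groups of rank $1$, arXiv:1312.5030

\bibitem[G15]{G15} A. Gonz\'alez, An extension theory for partial groups and
localities, arXiv:1507.04392

\bibitem[G16]{G16} A. Gonz\'alez, Finite approximations of $p$-local compact
groups, Geom. Topol. 20 (2016), 2923--2995. Numbering as in arXiv:1503.08856

\bibitem[La]{La} J. Lannes, Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, Publ. Math. IH\'ES 75
(1992), 135--244

\bibitem[Lu1]{Lu} J. Lurie, The Sullivan conjecture, notes for MIT course
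18.917 (2007)

\bibitem[Lu2]{DAG} J. Lurie, Derived algebraic geometry XIII: Rational and
$p$-adic homotopy theory, preprint (2011)

\bibitem[Lu3]{SAG} J. Lurie, Spectral algebraic geometry, preprint (2018)

\bibitem[Mo]{Mo} F. Morel, Ensembles profinis simpliciaux et interpr\'etation
g\'eom\'etrique du foncteur $T$, Bull. Soc. Math. France 124 (1996), 347--373

\bibitem[OV]{OV} B. Oliver \& J. Ventura, Extensions of linking systems with
$p$-group kernel, Math. Ann. 338 (2007), 983--1043

\end{thebibliography}

\end{document}
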